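\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hS}{\widehat{\mathbf{S}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\perp\!\!\!\perp}
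\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Sharp PAC bounds for covariate adjustment,\\ with and without a small Markov blanket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples are needed to estimate a causal effect to accuracy $\eps$, with failure probability $\delta$, from a valid adjustment set of discrete covariates.
Our first result determines the minimax error up to universal constants, jointly in the sample size, the alphabet size $d$, the positivity parameter $\alpha$, and $\delta$.
For $\alpha\le 1/2$ and small $\eps$, the sample complexity is
\[
\Theta\left(\frac{d}{\alpha\eps\,\log\big(e+d/\log(1/\delta)\big)}+\frac{\log(1/\delta)}{\alpha\eps^2}\right).
\]
This improves the PAC bound of Choo, Squires, Bhattacharyya and Sontag. A sharp rate was previously available for mean squared error at fixed $\alpha$.
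We then suppose that an unknown set of $k$ among $p$ covariates is a Markov blanket of the treatment or of the outcome.
The bounds of Choo et al.\ for finding a blanket and for the subsequent estimation are exponential in $p$. We replace them by bounds that are logarithmic in $p$.
The estimation bound is optimal up to constants outside a narrow range of $k$, and up to a factor $O(\log\log p)$ inside it.
\end{abstract}

\section{Introduction}

Consider i.i.d.\ samples from an unknown distribution $\PP$ of discrete treatments $\bX$, outcomes $\bY$ and covariates $\bZ$.
Fix values $\bx$ and $\by$. For a set $\bA\subseteq\bZ$ with alphabet $\Sigma_\bA$, write
\[
T_\bA=\sum_{a\in\Sigma_\bA}\PP(a)\,\PP(\by\mid \bx,a),
\qquad
\alpha_\bA=\min_{a:\,\PP(a)>0}\PP(\bx\mid a).
\]
The set $\bZ$ is a \emph{valid adjustment set} if $T_\bZ$ equals the interventional probability $\PP_\bx(\by)$.
This identity is our only causal assumption. It may come from a graphical criterion or from conditional ignorability.

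\medskip\noindent
\textbf{The estimation problem.}
Given $\eps$, $\delta$ and samples from $\PP$, output a number that lies within $\eps$ of $T_\bZ$ with probability at least $1-\delta$.
\medskip

Throughout, $\eps\in(0,1)$, $\delta\in(0,1/10]$ and $t=\log(1/\delta)$.
Choo, Squires, Bhattacharyya and Sontag \cite{CSBS} proved that if $|\Sigma_\bA|=d$ and $\alpha_\bA=\alpha$, then
\begin{equation}\label{eq:old}
\wt O\left(\Big(\frac{d}{\alpha\eps}+\frac1{\alpha\eps^2}+\frac d{\eps^2}\Big)\,t\right)
\end{equation}
samples suffice to estimate $T_\bA$. They asked whether the third term is needed.

More is known about mean squared error.
Zeng, Balakrishnan, Han and Kennedy \cite{ZBHK} bounded it by $O(d^2/(n\alpha)^2+1/(n\alpha))$ for the plug-in estimator on $n$ samples.
A median of $O(t)$ such estimates therefore already removes the third term of \eqref{eq:old}.
For $d\lesssim n\log n$ they also proved a lower bound of order $d^2/(n\log n)^2+1/n$, with a constant depending on $\alpha$.
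Tan and Syrgkanis \cite[Section 6.2]{TS} recently reported a polynomial estimator that attains this lower bound at fixed overlap.
These results leave open the optimal dependence on $\alpha$ and on $\delta$.

Since $|\Sigma_\bZ|$ is exponential in the number of covariates, Choo et al.\ also proposed to search for a small Markov blanket and adjust for it instead.
Their search contributes a term of order at least $|\bZ|\sqrt{|\Sigma_\bZ|}/(\alpha\eps)^2$ to their overall sample bound.
That bound is thus exponential in $|\bZ|$ even when the blanket is a single variable.

\subsection{Our main results}

All implied constants in this paper are universal. Define the \emph{effective alphabet size}
\[
d_t=\frac{d}{\log(e+d/t)} .
\]
Let $\eps^*(n,d,\alpha,\delta)$ be the infimum of all $\eps$ for which some estimator on $n$ samples is within $\eps$ of $T_\bA$, with probability at least $1-\delta$, for every $\PP$ with $|\Sigma_\bA|\le d$ and $\alpha_\bA\ge\alpha$.

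\begin{theorem}[Optimal estimation error]\label{thm:main}
For all $n,d\ge1$, $\alpha\in(0,1]$ and $\delta\in(0,1/10]$,
\[
\eps^*(n,d,\alpha,\delta)\asymp
\min\Big\{1,\sqrt{\frac{t}{n\alpha}}\Big\}+(1-\alpha)\min\Big\{1,\frac{d_t}{n\alpha}\Big\}.
\]
The upper bound is attained by an explicit estimator that does not use $\alpha$.
In particular, for $\alpha\le1/2$ and $\eps$ below a universal constant, the sample complexity is
\[
\Theta\Big(\frac{d_t}{\alpha\eps}+\frac{t}{\alpha\eps^2}\Big).
\]
\end{theorem}

Confidence therefore does not multiply the alphabet size, as it does in \eqref{eq:old} or after taking medians.
Its cost is not purely additive either: the saving $\log d$ available at constant confidence shrinks to $\log(e+d/t)$.

For the remaining results, $\bZ$ consists of $p$ covariates with $q\ge2$ values each. For $1\le k\le p$ we put
\[
D=q^k,\qquad s=\log\binom pk,\qquad \tau=s+t .
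\]
We also write $\pi(z)=\PP(\bx\mid z)$ and $\mu(z)=\PP(\by\mid\bx,z)$.

\begin{definition}
A set $\bS\subseteq\bZ$ is a \emph{treatment blanket} if $\pi(z)$ depends only on $z_\bS$, and an \emph{outcome blanket} if $\mu(z)$ depends only on $z_\bS$.
It is an \emph{$\eps$-Markov blanket} if $2\,\EE\,|\PP(\bx\mid\bZ)-\PP(\bx\mid\bS)|\le\eps$.
\end{definition}

The first two properties follow from $\bX\ind\bZ\setminus\bS\mid\bS$ and from $\bY\ind\bZ\setminus\bS\mid\bX\cup\bS$, respectively.
The third is the definition of \cite{CSBS}, applied to the binary treatment $\one\{\bX=\bx\}$.

\begin{theorem}[Blanket discovery]\label{thm:discovery}
Suppose that there is a treatment blanket of size $k$. There is an algorithm that uses
\[
O\Big(\frac{\sqrt{D\tau}+\tau}{\eps^2}+\frac{D^{7/8}\tau^{1/8}}{\eps^{5/4}}\Big)
\]
samples and, with probability at least $1-\delta$, outputs an $\eps$-Markov blanket of size $k$.
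\end{theorem}

For binary treatments and small $\eps$, the corresponding bound in \cite{CSBS} is $\wt O(k\,q^{p/2}\,t/\eps^2)$.
Their algorithm also certifies its output, whereas ours relies on the existence of a blanket.

Adjusting for the output of Theorem~\ref{thm:discovery} would multiply the cost of the search by $1/(\alpha\eps)^2$.
Our last result reduces this factor to $1/(\alpha\eps)$ and keeps the logarithmic saving of Theorem~\ref{thm:main}.
For $\kappa\in(0,1)$ let
\[
N_\kappa=\frac{D_t+s+D^{1-\kappa}s^{\kappa}}{\alpha\eps}+\frac{t}{\alpha\eps^2},
\qquad\text{where } D_t=\frac{D}{\log(e+D/t)}.
\]

\begin{theorem}[Estimation with an unknown blanket]\label{thm:blanket}
Let $\alpha_\bZ\ge\alpha$.
\begin{enumerate}
\item[(a)] If there is a treatment blanket of size $k$, then an algorithm given $k$ and $\alpha$ estimates $T_\bZ$ within $\eps$, with probability at least $1-\delta$, from $O(N_{1/11})$ samples. The same statement holds for outcome blankets.
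\item[(b)] If $\alpha\le1/2$ and $\eps$ is below a universal constant, then $\Omega(N_{1/2})$ samples are necessary, even when one set of size $k$ is a blanket of both kinds.
\end{enumerate}
In the setting of (b), the sample complexity is consequently
\begin{equation}\label{eq:clean}
\Theta\Big(\frac{D_t+s}{\alpha\eps}+\frac{t}{\alpha\eps^2}\Big)
\qquad\text{whenever } s\le \frac{D}{\log^{11}(e+D)}\ \text{ or }\ s\ge D .
\end{equation}
\end{theorem}

The joint law of the covariates is arbitrary, and so is the function, $\mu$ or $\pi\ge\alpha$, that the blanket does not constrain. No faithfulness condition is used.
As an example, take $p$ binary covariates, $k=\lceil\log_2p\rceil$, and small constants $\alpha,\eps,\delta$.
The sample complexity is $\Theta(p/\log p)$, while the bound in \cite{CSBS} exceeds $2^{p/2}$.

We do not determine the exact order in the range excluded from \eqref{eq:clean}.
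There $\log D=O(\log\log p)$, and the two bounds differ by a factor of at most $O(\log(e+D))$.
Part (b) does show that \eqref{eq:clean} cannot hold throughout this range. If $s\asymp D/\log D$ and $\eps,\delta$ are constant, then $N_{1/2}$ exceeds \eqref{eq:clean} by a factor of order $\sqrt{\log D}$.

A superset of a blanket is a blanket. Hence $k$ need not be known when the sample size is fixed in advance: one can use the largest $k$ that the sample size allows.

\subsection{Overview of technical results}

The plug-in estimator is biased because some values of the covariates are never seen with the treatment.
We multiply each of its terms by a weight that depends on the number of treated samples with that value.
The weights are chosen so that the bias is a sum of Laguerre polynomials, which is controlled on the whole half-line.
The remaining fluctuations are sub-Gaussian or sub-exponential, and balancing them against the bias gives degree about $\log(d/t)$ (Lemma~\ref{lem:sum}).
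The lower bound matches moments to the same degree. It gives every hard cell the same untreated mass, so the untreated samples carry no information however small $\alpha$ is (Lemma~\ref{lem:priors}).

To find a blanket, we test candidate sets against each other rather than against all of $\bZ$.
Each test involves at most $2k$ covariates and is sensitive to dependence well below the level at which $\pi$ can be learned (Lemma~\ref{lem:select}).

The selected set $\hS$ still has a misspecification error $T_\bZ-T_{\hS}$, and we estimate this error.
It is an inner product between a small residual and a function that may depend on all covariates and cannot be learned.
We construct a surrogate for that function which has nearly the right inner product with every plausible residual (Lemmas~\ref{lem:list} and~\ref{lem:surrogate}).
With the surrogate in its place, the misspecification error can be estimated from data.
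Appendix~\ref{app:related} describes the earlier ideas on which these steps draw.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and standard tools.
Section~\ref{sec:given} proves the upper bound of Theorem~\ref{thm:main}.
Section~\ref{sec:blankets} proves Theorems~\ref{thm:discovery} and~\ref{thm:blanket}(a), and Section~\ref{sec:conclusion} lists open problems.
Related work is in Appendix~\ref{app:related} and both lower bounds are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.}
Put $X=\one\{\bX=\bx\}$ and $Y=\one\{\bY=\by\}$, and call a sample \emph{treated} if $X=1$.
A \emph{cell} of $\bA$ is a value $a\in\Sigma_\bA$, identified with the set $\{z:z_\bA=a\}$. Cells of mass zero are omitted from sums.
Logarithms are natural, and $c,C$ denote positive universal constants.
In upper bounds it is enough to obtain failure probability $Ce^{-t}$, because replacing $t$ by $t+\log C$ changes our bounds by constant factors.
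We will use that, for each fixed $\kappa\in(0,1)$,
\begin{equation}\label{eq:slack}
(d+t)^{1-\kappa}t^\kappa\lesssim\frac{d+t}{\log(e+d/t)}\le t+d_t .
\end{equation}

\subsection{Poissonization}

A \emph{batch} consists of $\Pois(n_0)$ samples from $\PP$.
It has more than $2n_0$ samples with probability at most $e^{-n_0/3}$, in which case our algorithms give up and return a default answer.
The counts of distinct values in a batch are independent Poisson variables. This remains true if each sample is kept independently with a probability depending on its value.

Let $\Lambda$ be a finite measure on a finite set and $\gamma$ a $[0,1]$-valued function on that set.
A \emph{$(\Lambda,\gamma)$-sample} contains an independent $\Pois(\Lambda(z))$ number of copies of each point $z$, listed in random order. Each copy carries an independent Bernoulli$(\gamma(z))$ label.
We write $\gamma^\bS$ for the function obtained by averaging $\gamma$ with respect to $\Lambda$ over each cell of $\bS$.

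\subsection{Concentration bounds}

Let $\|\xi\|_{\psi_1}=\inf\{u>0:\EE e^{|\xi|/u}\le2\}$.
We use Hoeffding's inequality and the following standard bounds \cite{BLM,Ver}. Each fails with probability at most $2e^{-t}$.
\begin{enumerate}
\item[(C1)] If $\xi_a$ are independent and centered with $\Pr(|\xi_a|>u)\le2e^{-u^2/(2\sigma_a^2)}$ for all $u>0$, then $|\sum\xi_a|\lesssim(t\sum\sigma_a^2)^{1/2}$.
\item[(C2)] If $\xi_1,\dots,\xi_d$ are independent with $\|\xi_a\|_{\psi_1}\le b$, then $|\sum(\xi_a-\EE\xi_a)|\lesssim b\sqrt{(d+t)t}$, and so $|\sum\xi_a|\lesssim b(d+t)$. The same holds for martingale differences whose conditional $\psi_1$ norms are at most $b$.
\item[(C3)] If $U_a\sim\Pois(\nu_a)$ are independent, then $|\sum c_a(U_a-\nu_a)|\lesssim(t\sum c_a^2\nu_a)^{1/2}+t\max|c_a|$.
\end{enumerate}
For $N\sim\Pois(\lambda)$, Markov's inequality applied to $2^{-N}$ gives
\begin{equation}\label{eq:pois}
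\Pr(N\le\lambda/4)\le2^{\lambda/4}e^{-\lambda/2}\le e^{-\lambda/4},
\qquad\text{hence}\qquad
\big\|\lambda\,\one\{N\le\lambda/4\}\big\|_{\psi_1}\le4 .
\end{equation}

\begin{lemma}[McDiarmid and Reed \cite{MR}]\label{lem:selfbound}
Let $Q\ge0$ be a function of independent variables. Suppose there are functions $Q_i$, not depending on the $i$th variable, with $0\le Q-Q_i\le1$ and $\sum_i(Q-Q_i)\le2Q$.
Then $\Pr(Q\le\EE Q-u)\le\exp(-u^2/(4\EE Q+2u/3))$ for $u>0$.
In particular, $Q\ge\frac12\EE Q-Ct$ with probability at least $1-e^{-t}$.
\end{lemma}

\subsection{Known results on polynomials and testing}

The Laguerre polynomials $\cL_r(\lambda)=\sum_i\binom ri(-\lambda)^i/i!$ satisfy $|\cL_r(\lambda)|\le e^{\lambda/2}$ for $\lambda\ge0$ \cite[(7.21.3)]{Sze}.
Markov's polynomial inequality states that $\max_I|P'|\le 2L^2\max_I|P|/|I|$ for a polynomial $P$ of degree at most $L$ and an interval $I$.

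The two error probabilities of any test between laws $Q_0$ and $Q_1$ sum to at least $1-\TV(Q_0,Q_1)$.
Moreover $1-\TV\ge\frac12e^{-\mathrm{KL}}$ and $\TV\le\frac12\sqrt{\chi^2}$; see \cite[Chapter 2]{Tsy} for background.
Coupling coordinates independently gives $1-\TV(Q_0^{\otimes d},Q_1^{\otimes d})\ge(1-\TV(Q_0,Q_1))^d$.

\section{Sample complexity for a given adjustment set}\label{sec:given}

Put $R=1+d/t$ and $L=2+\lfloor\frac1{10}\log R\rfloor$. For integers $j\ge0$ define
\[
h(j)=(-1)^j\binom{L}{j+2}\Big/\binom L2 .
\]
Then $h(0)=1$ and $|h(j)|\le2^L\one\{j\le L\}$.

\begin{lemma}[Weighted sums of cell means]\label{lem:sum}
Take a $(\lambda,\mu)$-sample on at most $d$ cells. Let $N_a$ be the number of points in cell $a$ and $\wh\mu_a$ their mean label.
Let $U_a\sim\Pois(\nu_a)$ be independent of each other and of the sample, where $\nu_a\le\beta\lambda_a$. Put
\[
\Theta=\sum_a\nu_a\mu_a,\qquad
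\wh\Theta=\sum_{a:\,N_a\ge1}U_a\,(1-h(N_a))\,\wh\mu_a,\qquad
\nu=\sum_a\nu_a,\qquad\Phi=t+d_t .
\]
With probability at least $1-Ce^{-t}$,
\[
|\wh\Theta-\Theta|\lesssim\beta\Phi+\sqrt{t\big((1+\beta)\nu+\Phi\big)} .
\]
\end{lemma}

\begin{proof}
The coefficient of $(-\lambda)^i/i!$ in $\sum_{r=0}^{L-1}\cL_r(\lambda)-L\cL_{L-1}(\lambda)$ is $\binom L{i+1}-L\binom{L-1}i=-i\binom L{i+1}$.
Comparing coefficients, we get for $N\sim\Pois(\lambda)$
\begin{equation}\label{eq:bias}
|\lambda\,\EE h(N)|
=\frac{e^{-\lambda}}{\binom L2}\,\Big|\sum_{r=0}^{L-2}\big(\cL_r(\lambda)-\cL_{L-1}(\lambda)\big)\Big|
\le\frac4L .
\end{equation}

For the analysis, set $\wh\mu_a=\mu_a$ when $N_a=0$. Then $\EE[\wh\mu_a\mid N_a]=\mu_a$. Since $h(0)=1$,
\[
\wh\Theta-\Theta=
\underbrace{\sum_a\nu_a(\wh\mu_a-\mu_a)}_{J_1}
-\underbrace{\sum_a\nu_ah(N_a)\wh\mu_a}_{J_2}
+\underbrace{\sum_a(U_a-\nu_a)(1-h(N_a))\wh\mu_a}_{J_3}.
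\]

\emph{Bounding $J_1$.}
For $0<u\le1$, Hoeffding's inequality given $N_a$ yields
\[
\Pr(|\wh\mu_a-\mu_a|>u)\le2\,\EE e^{-2N_au^2}=2e^{-\lambda_a(1-e^{-2u^2})}\le2e^{-\lambda_au^2/2}.
\]
For $u>1$ the probability is zero. By (C1), $|J_1|\lesssim(t\sum\nu_a^2/\lambda_a)^{1/2}\le\sqrt{t\beta\nu}$.

\emph{Bounding $J_2$.}
Let $\xi_a=\lambda_a\one\{N_a\le L\}$. Since $\xi_a\le4L+\lambda_a\one\{N_a\le\lambda_a/4\}$, \eqref{eq:pois} gives $\|\xi_a\|_{\psi_1}\lesssim L$.
The terms of $J_2$ are independent and at most $\beta2^L\xi_a$ in absolute value.
Our choice of $L$ ensures $L2^L\lesssim R^{0.1}$, and \eqref{eq:bias} gives $|\EE J_2|\le4\beta d/L\lesssim\beta d_t$.
By (C2), $|J_2|\lesssim\beta d_t+\beta R^{0.6}t$.

\emph{Bounding $J_3$.}
By (C2), $\sum\xi_a\lesssim LRt$. On this event,
\[
\sum_a\nu_a(1-h(N_a))^2\le2\nu+2\beta4^L\sum_a\xi_a\lesssim\nu+\beta R^{1.2}t .
\]
Condition on the labelled sample and apply (C3) and then the AM--GM inequality:
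\[
|J_3|\lesssim\sqrt{\nu t}+\sqrt\beta R^{0.6}t+R^{0.1}t\lesssim\sqrt{\nu t}+\beta R^{0.9}t+R^{0.3}t .
\]

By \eqref{eq:slack}, $R^{0.9}t\lesssim\Phi$, and hence also $R^{0.3}t\lesssim\sqrt{t\Phi}$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Draw one batch with $n_0=n/2$. Label the treated samples by $Y$, and let $U_a$ count the untreated samples in cell $a$.
Lemma~\ref{lem:sum} applies with
\[
\lambda_a=n_0\PP(a,X=1),\qquad\nu_a=n_0\PP(a,X=0),\qquad\beta=\frac{1-\alpha}\alpha .
\]
We have $n_0T_\bA=n_0\PP(X=Y=1)+\Theta$ and $0\le\Theta\le\nu\le(1-\alpha)n_0$.
Let $V$ count the samples with $X=Y=1$, let $U=\sum U_a$, and let $\wt\Theta$ be $\wh\Theta$ clipped to $[0,U]$.
The estimator is $(V+\wt\Theta)/n_0$, clipped to $[0,1]$.

If $n\alpha<6t$ the claimed bound is trivial, so assume $n\alpha\ge6t$.
The batch then exceeds $n$ samples with probability at most $e^{-t}$.
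By (C3), $V$ and $U$ are within $C\sqrt{nt}$ of their means.
Clipping $\wh\Theta$ to $[0,\nu]$ would leave an error of at most $\min\{|\wh\Theta-\Theta|,\nu\}$, and replacing $\nu$ by $U$ moves the result by at most $|U-\nu|$.
The error of the estimator is therefore at most
\[
C\sqrt{t/n}+\min\{|\wh\Theta-\Theta|/n_0,\ 1-\alpha\}.
\]
If $n<\Phi$, then $d_t\ge5n/6$ and the second entry of the minimum suffices.
If $n\ge\Phi$, then Lemma~\ref{lem:sum} gives
\[
\frac{|\wh\Theta-\Theta|}{n_0}\lesssim\frac{(1-\alpha)(d_t+t)}{n\alpha}+\sqrt{\frac t{n\alpha}}
\lesssim\frac{(1-\alpha)d_t}{n\alpha}+\sqrt{\frac t{n\alpha}} .
\]
Taking the minimum with $1-\alpha$ completes the proof.
\end{proof}

\section{Adjustment with an unknown Markov blanket}\label{sec:blankets}

In this section a \emph{candidate} is a subset of $\bZ$ of size $k$. There are $e^s$ candidates, each with at most $D$ cells. We put $K=D+\tau$.
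We measure residuals with the loss
\[
\phi_r(x)=\frac{x^2}{r+|x|}=|x|-r+\frac{r^2}{r+|x|}\qquad(r>0).
\]
It is convex and increasing in $|x|$, and $\phi_r(bx)\le b^2\phi_r(x)$ for $b\ge1$. Also
\begin{equation}\label{eq:phi}
\phi_r(x)\le\min\{|x|,x^2/r\}\le2\phi_r(x),\qquad
\phi_r(x_1+x_2+x_3)\le3\sum_{i=1}^3\phi_r(x_i).
\end{equation}

\subsection{Discovery by pairwise tests}

The following procedure takes two independent $(\Lambda,\gamma)$-samples on $\Sigma_\bZ$.

\medskip\noindent
\textbf{Algorithm 1 (selection).}
For every ordered pair $(\bA,\bB)$ of candidates, run this test on the same two samples.
\begin{enumerate}
\item Let $N_b$ and $N_b'$ be the counts of the cell $b$ of $\bB$ in the two samples. In each sample keep the first $n_b=\min\{N_b,N_b'\}$ points of that cell.
\item Index the kept points of the second sample by $i$. Let $J_i$ be the label of point $i$. Let $x_i$ be the mean label of the kept points of the first sample that lie in the same cell of $\bB$ as point $i$.
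\item Let $\Pi$ be the orthogonal projection that subtracts from a vector indexed by $i$ its mean within each cell of $\bA$. Say that $\bB$ \emph{rejects} $\bA$ if $(\Pi x)\cdot J>\sqrt\tau\,\|\Pi x\|_2$.
\end{enumerate}
Output a candidate $\hS$ that is never rejected, or any candidate if there is none.

\begin{lemma}[Selection]\label{lem:select}
Suppose that $\gamma(z)$ depends only on $z_\bB$ for some candidate $\bB$.
With probability at least $1-Ce^{-t}$, for all $r>0$ and $\theta\in(0,1]$,
\[
\sum_z\Lambda(z)\,\phi_r\big(\gamma(z)-\gamma^{\hS}(z)\big)\lesssim\theta K+\frac{\sqrt{K\tau}}{r\theta^3}.
\]
\end{lemma}

\begin{proof}
In any one test, let $y_i$ be the value of $\gamma$ at point $i$.
Given the first sample and the points of the second, the labels $J_i$ are independent with means $y_i$. By Hoeffding's inequality,
\begin{equation}\label{eq:noise}
|(\Pi x)\cdot(J-y)|\le\sqrt\tau\,\|\Pi x\|_2
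\end{equation}
with probability at least $1-2e^{-2\tau}$.
When the set under test is the true set $\bB$, we have $\Pi y=0$.
A union bound shows that $\bB$ is never rejected, except with probability $2e^{-t}$.

Now fix a candidate $\bA$ and consider its test against the true set $\bB$.
Use $a$ for cells of $\bA$ and $b,b'$ for cells of $\bB$. Let $\gamma_b$ be the value of $\gamma$ on $b$, and let $\Lambda_a,\Lambda_b,\Lambda_{ab}$ be the masses of $a$, $b$ and $a\cap b$.
Put $\rho_a=\min\{1,\Lambda_a\}$, $\rho_b=\min\{1,\Lambda_b\}$, and
\[
w_{abb'}=\frac{\Lambda_{ab}\Lambda_{ab'}}{\Lambda_a},\qquad
\Gamma=\sum_{a,b,b'}w_{abb'}\,\rho_a\rho_b\rho_{b'}\,(\gamma_b-\gamma_{b'})^2,\qquad
Q=\|\Pi y\|_2^2 .
\]
Steps 1--3 show that, outside an event of probability $Ce^{-\tau}$, either $\bB$ rejects $\bA$ or $\Gamma\lesssim\sqrt{K\tau}$.

\emph{Step 1: if $\bA$ is not rejected, then $Q\lesssim\sqrt{K\tau}$.}
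Condition on the points of both samples, but not on the labels.
The quantity $\|x-y\|_2^2$ is a sum over $b$ of $n_b$ times the squared error of a mean of $n_b$ labels.
These terms are independent, and by Hoeffding's inequality they have bounded $\psi_1$ norm. So $\|x-y\|_2^2\lesssim K$ by (C2).

Next, $(x-y)\cdot\Pi y$ is a linear form in the centered labels of the first sample. Its squared coefficients sum to
$\sum_bn_b^{-1}(\sum_{i\in b}(\Pi y)_i)^2\le Q$, where we omit cells with $n_b=0$.
So it is at least $-\sqrt{Q\tau}$, again by Hoeffding's inequality.
If $\bA$ is not rejected, these bounds and \eqref{eq:noise} give
\[
Q-\sqrt{Q\tau}\le(\Pi x)\cdot y\le2\sqrt\tau\,\|\Pi x\|_2\le2\sqrt\tau\big(\sqrt Q+C\sqrt K\big).
\]
Since $\tau\le K$, this implies $Q\lesssim\sqrt{K\tau}$.

\emph{Step 2: a lower tail bound for $Q$.}
The quantity $Q$ is the sum of squared deviations of the $y_i$ from their means within the cells of $\bA$.
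Delete point $i$ from a cell that has $j\ge2$ points and mean $\bar y$. The sum decreases by
\begin{equation}\label{eq:delete}
\frac j{j-1}(y_i-\bar y)^2=\frac{j-1}j(y_i-\bar y_{-i})^2\in[0,1],
\end{equation}
where $\bar y_{-i}$ is the mean of the other points. Deleting the only point of a cell changes nothing.
In particular, the decreases caused by single deletions add up to at most twice the sum.

Let $\ell_b=\lceil\Lambda_b/4\rceil$ and $I_b=\one\{n_b\ge\ell_b\}$. The $I_b$ are independent.
Let $\wt Q$ be the same sum of squares, computed from only the first $\ell_bI_b$ points of each cell $b$. Then $Q\ge\wt Q$.
Given $I=(I_b)$, these points are independent, and a point of $b$ lies in $a$ with probability $\Lambda_{ab}/\Lambda_b$.
Lemma~\ref{lem:selfbound} therefore gives $\wt Q\ge\frac12\EE[\wt Q\mid I]-C\tau$.

Reveal the $I_b$ one at a time. By \eqref{eq:delete}, the increments of the Doob martingale of $\EE[\wt Q\mid I]$ have the form $c_b(I_b-\EE I_b)$ with predictable $c_b\in[0,\ell_b]$. Furthermore,
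\[
\ell_b(1-I_b)\le1+\Lambda_b\one\{N_b\le\Lambda_b/4\}+\Lambda_b\one\{N_b'\le\Lambda_b/4\}.
\]
By \eqref{eq:pois}, the increments have bounded conditional $\psi_1$ norm. Applying (C2), we obtain
\[
Q\ge\tfrac12\EE\wt Q-C\sqrt{K\tau}.
\]

\emph{Step 3: $\EE\wt Q\gtrsim\Gamma$.}
Let $M_{ab}$ count the points in $a\cap b$ that are used in $\wt Q$, and let $M_a=\sum_bM_{ab}$. With $0/0=0$,
\[
\wt Q=\sum_{a,b,b'}\frac{M_{ab}M_{ab'}}{2M_a}(\gamma_b-\gamma_{b'})^2 .
\]
For fixed $a$ the $M_{ab}$ are independent, and $M_{ab}$ is distributed as $I_b$ times an independent $\mathrm{Bin}(\ell_b,\Lambda_{ab}/\Lambda_b)$ variable.
If $\Lambda_b\le4$, then $\ell_b=1$ and $\EE I_b=(1-e^{-\Lambda_b})^2$. If $\Lambda_b>4$, then $\EE I_b\ge(1-e^{-1})^2$ by \eqref{eq:pois}.
In both cases $\ell_b\,\EE I_b\gtrsim\rho_b\Lambda_b$.
Also $\ell_b-1\le\Lambda_b$, and $M_{ab}$ is at most the count of $a\cap b$ in the second sample. Hence
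\[
\rho_b\Lambda_{ab}\lesssim\EE M_{ab}\le\Lambda_{ab},\qquad\EE M_{ab}^2\le(1+\Lambda_{ab})\,\EE M_{ab}.
\]
For $b\ne b'$ it follows that $\EE[M_{ab}M_{ab'}M_a]\le(2+\Lambda_a)\,\EE M_{ab}\,\EE M_{ab'}$. By Cauchy--Schwarz,
\[
\EE\frac{M_{ab}M_{ab'}}{M_a}\ge\frac{(\EE[M_{ab}M_{ab'}])^2}{\EE[M_{ab}M_{ab'}M_a]}
\ge\frac{\EE M_{ab}\,\EE M_{ab'}}{2+\Lambda_a}\gtrsim w_{abb'}\,\rho_a\rho_b\rho_{b'} .
\]
Summing gives $\EE\wt Q\gtrsim\Gamma$.

\emph{Step 4: conclusion.}
A union bound over the $e^s$ candidates shows that $\Gamma\lesssim\sqrt{K\tau}$ holds for $\bA=\hS$, except with probability $Ce^{-t}$.
By Jensen's inequality, the sum in the lemma is at most $\sum w_{abb'}\,\phi_r(\gamma_b-\gamma_{b'})$.
The three marginals of $w$ are $\Lambda_a$, $\Lambda_b$ and $\Lambda_{b'}$.
So the triples for which one of these masses is below $\theta$ have total weight at most $3\theta D$. On them we use $\phi_r(\gamma_b-\gamma_{b'})\le1$.
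On the other triples $\rho_a\rho_b\rho_{b'}\ge\theta^3$, and they contribute at most $\Gamma/(r\theta^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discovery}]
Run Algorithm 1 on two batches labelled by $X$, so that $\Lambda(z)=n_0\PP(z)$ and $\gamma=\pi$.
Use $|x|\le r+\phi_r(x)$ with $r=\eps/4$. Lemma~\ref{lem:select} gives
\[
2\,\EE\big|\PP(\bx\mid\bZ)-\PP(\bx\mid\hS)\big|\le\frac\eps2+\frac C{n_0}\Big(\theta K+\frac{\sqrt{K\tau}}{\eps\theta^3}\Big).
\]
Take $\theta=\min\{1,n_0\eps/(4CK)\}$.
The right side is at most $\eps$ once $n_0$ is a large enough multiple of $\sqrt{K\tau}/\eps^2+K^{7/8}\tau^{1/8}/\eps^{5/4}$.
Substituting $K=D+\tau$ gives the stated bound.
\end{proof}

\subsection{A surrogate for estimating the misspecification error}

Fix an integer $n_0$ and put $m=n_0\alpha$. Define
\[
\lambda(z)=n_0\PP(z,X=1),\qquad\ip fg=\sum_z\lambda(z)f(z)g(z),\qquad\omega(z)=\frac\alpha{\pi(z)}\in(0,1].
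\]
Let $f_\bS$ be the average of $f$ with respect to $\lambda$ over each cell of $\bS$. The map $f\mapsto f_\bS$ is an orthogonal projection, and
\[
\ip1\omega=m,\qquad\ip\omega\mu=mT_\bZ,\qquad\ip{\omega_\bS}{\mu_\bS}=mT_\bS .
\]
The two kinds of blanket now play symmetric roles.
We first locate the possible residuals in the convex hull of a finite list.

\begin{lemma}[A finite list]\label{lem:list}
Fix a candidate $\bS$ and $\theta\in(0,1]$.
From a $(\Lambda,\gamma)$-sample one can compute a list $\cN_\bS$ of functions of $z_\bS$, with $\log|\cN_\bS|\lesssim D\log(e/\theta)+t$, such that the following holds with probability at least $1-Ce^{-t}$.
The function $\gamma^\bS$, viewed as a vector indexed by cells, lies in an axis-parallel box whose corners all belong to $\cN_\bS$ and whose side lengths $\Delta_a$ satisfy $\sum_a\Lambda_a\Delta_a^2\lesssim\theta^2K$.
\end{lemma}

\begin{proof}
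Let $N_a$ be the count of cell $a$ and $\wh\gamma_a$ its mean label, with $\wh\gamma_a=0$ if $N_a=0$. On cells of mass zero put $\gamma^\bS_a=0$.
Let $\Delta_a=\theta/\sqrt{N_a+1}$ and $B=(3/\theta)^De^t$.
The list consists of the vectors $(\wh\gamma_a+j_a\Delta_a)_a$ with integers $j_a$ satisfying $\prod_a(1+|j_a|)\le B$.
Its size is at most $B^2\big(\sum_{j\in\mathbb Z}(1+|j|)^{-2}\big)^D\le3^DB^2$.

The variables $j_a^*=(\gamma^\bS_a-\wh\gamma_a)/\Delta_a$ are independent.
Since $\EE[|\gamma_a^\bS-\wh\gamma_a|\mid N_a]\le1/\sqrt{N_a+1}$, we have $\EE|j_a^*|\le1/\theta$.
By Markov's inequality, $\prod_a(2+|j_a^*|)\le B$ with probability at least $1-e^{-t}$.
In that case every choice $j_a\in\{\lfloor j_a^*\rfloor,\lfloor j_a^*\rfloor+1\}$ gives a member of the list. These members are the corners of the required box.

Finally, $\Lambda_a/(N_a+1)\le4+\Lambda_a\one\{N_a\le\Lambda_a/4\}$. So \eqref{eq:pois} and (C2) give $\sum_a\Lambda_a\Delta_a^2\lesssim\theta^2(D+t)$.
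\end{proof}

\begin{lemma}[Surrogate]\label{lem:surrogate}
Let $g\in\{\mu,\omega\}$ and $\theta>0$, and let $\cU$ be a nonempty finite set of real functions on $\Sigma_\bZ$.
From $n_0$ samples one can compute $\wh g:\Sigma_\bZ\to[0,1]$ such that, with probability at least $1-2e^{-t}$,
\begin{align}
|\ip u{g-\wh g}|&\lesssim\ip1{\phi_\theta(u)}+\theta(\log|\cU|+t)\qquad\text{for all }u\in\cU,\label{eq:sur1}\\
\ip1{\wh g}&\lesssim\ip1g+\log|\cU|+t .\label{eq:sur2}
\end{align}
\end{lemma}

\begin{proof}
For $u\in\cU$ let $\bar u$ be $u/\theta$ clipped to $[-\frac12,\frac12]$.
Let $\cV$ consist of the functions $\pm\bar u$ and the constant $-\frac14$.
For the $i$th sample $(Z_i,X_i,Y_i)$ put $G_i=X_iY_i$ if $g=\mu$, and $G_i=\alpha$ if $g=\omega$. In both cases $\EE[G_i\mid Z_i]=\pi(Z_i)g(Z_i)$.
Starting from $W_1(v)=1$ for $v\in\cV$, define
\begin{gather*}
g_i(z)=\one\Big\{\sum_{v\in\cV}W_i(v)v(z)>0\Big\},\\
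\xi_i(v)=v(Z_i)\big(G_i-X_ig_i(Z_i)\big),\qquad
W_{i+1}(v)=W_i(v)\big(1+\xi_i(v)\big).
\end{gather*}
The output is $\wh g=n_0^{-1}\sum_{i\le n_0}g_i$.

Let $\EE_i$ denote expectation given the first $i-1$ samples.
We have $|\xi_i(v)|\le\frac12$. Using $(x-y)^2\le x+y$ on $[0,1]^2$, we also have
\[
\EE_i\xi_i(v)=\ip v{g-g_i}/n_0,\qquad\EE_i\xi_i(v)^2\le\ip{v^2}{g+g_i}/n_0 .
\]
By the choice of $g_i$, the function $(g-g_i)\sum_vW_i(v)v$ is nowhere positive.
Hence $\sum_vW_i(v)$ is a positive supermartingale. With probability at least $1-e^{-t}$, all final weights are at most $|\cV|e^t$.

Since $1/(1+x)\le1-x+2x^2$ for $|x|\le\frac12$, we have
$\EE_i(1+\xi_i)^{-1}\le\exp(-\EE_i\xi_i+2\EE_i\xi_i^2)$. Iterating gives
\[
\EE\Big[W_{n_0+1}(v)^{-1}\exp\big(\ip v{g-\wh g}-2\ip{v^2}{g+\wh g}\big)\Big]\le1 .
\]
Apply Markov's inequality and a union bound, and combine with the bound on the weights. With probability at least $1-2e^{-t}$,
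\[
\ip v{g-\wh g}\le2\ip{v^2}{g+\wh g}+2\log|\cV|+2t\qquad\text{for all }v\in\cV .
\]
Taking $v=-\frac14$ gives $\ip1{\wh g}\le3\ip1g+16(\log|\cV|+t)$, which proves \eqref{eq:sur2}.
Taking $v=\pm\bar u$ proves \eqref{eq:sur1}, because both $\theta\bar u^2$ and $|u-\theta\bar u|$ are at most $\min\{|u|,u^2/\theta\}\le2\phi_\theta(u)$.
\end{proof}

\subsection{A combination algorithm}

We let $f$ be the function constrained by the blanket, and $g$ the other one. We access $f$ through labelled samples as follows.

\emph{Outcome blanket.}
Here $(f,g)=(\mu,\omega)$. The treated samples of a batch, labelled by $Y$, form a $(\Lambda,\gamma)$-sample with $\Lambda=\lambda$ and $\gamma=\mu$. Let $F$ be the identity map.

\emph{Treatment blanket.}
Here $(f,g)=(\omega,\mu)$. Give label $0$ to the treated samples of one batch.
From a second batch, keep each sample with probability $\alpha$ and give it label $1$.
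The two groups have intensities $\lambda$ and $\omega\lambda$. Shuffled together, they form a $(\Lambda,\gamma)$-sample with $\Lambda=(1+\omega)\lambda$ and $\gamma=\omega/(1+\omega)\le\frac12$.
Let $F(x)=\bar x/(1-\bar x)$, where $\bar x$ is $x$ clipped to $[0,\frac12]$.

In both cases $F$ is nondecreasing and $4$-Lipschitz, and
\begin{equation}\label{eq:link}
\Lambda\ge\lambda,\qquad f=F\circ\gamma,\qquad f_\bS=F\circ\gamma^\bS\quad\text{for every }\bS .
\end{equation}

\medskip\noindent
\textbf{Algorithm 2 (estimation).}
Put $\theta=(\tau/K)^{1/10}$. Every step uses fresh data.
\begin{enumerate}
\item Obtain $\hS$ from Algorithm 1.
\item From one $(\Lambda,\gamma)$-sample, compute the lists of Lemma~\ref{lem:list} for all candidates. Put
\[
\cU=\Big\{F\circ v-F\circ v':\ v\in\textstyle\bigcup_\bS\cN_\bS,\ v'\in\cN_{\hS}\Big\}.
\]
\item Obtain $\wh g$ from Lemma~\ref{lem:surrogate}. Let $(\omega',\mu')$ be the pair $(\omega,\mu)$ with $g$ replaced by $\wh g$.
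\item Estimate each term of
\[
\Psi=\ip{\omega_{\hS}}{\mu_{\hS}}+\ip{\omega'}{\mu'}-\ip{\omega'_{\hS}}{\mu'_{\hS}}
\]
as described in the proof below. Output the resulting estimate $\wh\Psi$ divided by $m$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:blanket}(a)]
Let $\bS^*$ be a blanket of size $k$, and put $H=K\log(e/\theta)$. Then $\log|\cU|+t\lesssim H$.
We invoke a constant number of events, each failing with probability at most $Ce^{-t}$ given the earlier steps.
In particular, Lemma~\ref{lem:list} is needed only for $\bS^*$ and $\hS$, and $\hS$ is independent of the data in step 2.

\emph{Misspecification error.}
Since averaging is an orthogonal projection,
\[
mT_\bZ-\Psi=\ip fg-\ip{f_{\hS}}{g_{\hS}}-\ip f{\wh g}+\ip{f_{\hS}}{\wh g_{\hS}}=\ip{f-f_{\hS}}{g-\wh g}.
\]
Note that $\sqrt{K\tau}=\theta^5K$. Lemma~\ref{lem:select} with $r=\theta$, together with \eqref{eq:link}, gives
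\[
\ip1{\phi_\theta(f-f_{\hS})}\lesssim\theta K .
\]
Applied coordinatewise, $F$ maps a box onto a box and its corners onto the corners of the image.
By Lemma~\ref{lem:list} and \eqref{eq:link}, for $\bS\in\{\bS^*,\hS\}$ the function $f_\bS$ is thus a convex combination of functions $F\circ v$ with $v\in\cN_\bS$ and
\[
\ip1{\phi_\theta(F\circ v-f_\bS)}\le\theta^{-1}\ip1{(F\circ v-f_\bS)^2}\lesssim\theta K .
\]
Recall that $f=f_{\bS^*}$. By \eqref{eq:phi}, $f-f_{\hS}$ is therefore a convex combination of functions $u\in\cU$ that each satisfy $\ip1{\phi_\theta(u)}\lesssim\theta K$.
Averaging \eqref{eq:sur1} over this combination gives
\begin{equation}\label{eq:mis}
|mT_\bZ-\Psi|\lesssim\theta H .
\end{equation}

\emph{Estimation error.}
By \eqref{eq:sur2}, $\ip1{\omega'}\lesssim m+H$ in both cases.
We estimate $\ip{\omega'}{\mu'}$ by a Poisson count with that mean.
If $\mu'=\wh g$, count each sample of a batch with probability $\alpha\wh g(z)$.
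If $\omega'=\wh g$, count each sample having $X=Y=1$ with probability $\wh g(z)$.
By (C3), the error is $O(\sqrt{t(m+H)})$.

For the other two terms we use Lemma~\ref{lem:sum} on the cells of $\hS$, with $d=D$ and $\beta=1$.
The labelled sample consists of the treated samples of a batch. Their labels are $Y$ for the function $\mu$, and independent Bernoulli$(\wh g(z))$ variables for its surrogate.
The counts $U_a$ come from another batch.
For the function $\omega$ we count each sample with probability $\alpha$. For its surrogate we count each treated sample with probability $\wh g(z)$.
With these choices $\nu_a\le\lambda_a$ and $\nu\lesssim m+H$, and $\Theta$ is exactly the term to be estimated. Hence
\begin{equation}\label{eq:est}
|\wh\Psi-\Psi|\lesssim t+D_t+\sqrt{t(m+H)} .
\end{equation}

\emph{Sample complexity.}
We have $\sqrt{tH}\le\theta^5K\sqrt{\log(e/\theta)}\le\theta H$.
Using $\theta\log(e/\theta)\lesssim\theta^{10/11}$ and \eqref{eq:slack},
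\[
\theta H\lesssim K^{10/11}\tau^{1/11}\le\tau+D^{10/11}\big(s^{1/11}+t^{1/11}\big)\lesssim t+D_t+s+D^{10/11}s^{1/11}.
\]
Combining \eqref{eq:mis} and \eqref{eq:est} gives
\[
\Big|\frac{\wh\Psi}m-T_\bZ\Big|\lesssim\sqrt{\frac t{n_0\alpha}}+\frac{t+D_t+s+D^{10/11}s^{1/11}}{n_0\alpha}.
\]
The error is at most $\eps$ for $n_0=\lceil CN_{1/11}\rceil$ with $C$ large enough.
The algorithm uses $n_0$ samples and a constant number of batches, which is $O(n_0)$ samples in total.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} determines the PAC complexity of discrete covariate adjustment in all of its parameters.
Theorems~\ref{thm:discovery} and~\ref{thm:blanket} show that an unknown blanket can be exploited at a cost logarithmic in the number of covariates.
We leave three questions open.
\begin{enumerate}
\item What is the exact sample complexity when $D/\log^{11}(e+D)<s<D$?
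\item Algorithm 1 performs $\binom pk^2$ simple tests, but the lists in Algorithm 2 have size exponential in $D$. Can the same sample bound be reached in time polynomial in $\binom pk$ and the sample size?
\item Algorithm 2 is told which kind of blanket exists. Can this be avoided, and does Theorem~\ref{thm:blanket} extend to the general screening sets of \cite{CSBS}?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AIW} S.~Athey, G.~Imbens and S.~Wager. Approximate residual balancing: debiased inference of average treatment effects in high dimensions. \emph{J. R. Stat. Soc. B}, 2018.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BCNZ} J.~Bradic, V.~Chernozhukov, W.~Newey and Y.~Zhu. Minimax semiparametric learning with approximate sparsity. Preprint, 2019.
\bibitem{CDKS} C.~Canonne, I.~Diakonikolas, D.~Kane and A.~Stewart. Testing conditional independence of discrete distributions. \emph{STOC}, 2018.
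\bibitem{CMS} N.~Cesa-Bianchi, Y.~Mansour and G.~Stoltz. Improved second-order bounds for prediction with expert advice. \emph{Machine Learning}, 2007.
\bibitem{CSBS} D.~Choo, C.~Squires, A.~Bhattacharyya and D.~Sontag. Probably approximately correct high-dimensional causal effect estimation given a valid adjustment set. arXiv:2411.08141, 2024.
\bibitem{HO} Y.~Hao and A.~Orlitsky. Unified sample-optimal property estimation in near-linear time. arXiv:1911.03105, 2019.
\bibitem{HKRR} U.~H\'ebert-Johnson, M.~Kim, O.~Reingold and G.~Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. \emph{ICML}, 2018.
\bibitem{JVHW} J.~Jiao, K.~Venkat, Y.~Han and T.~Weissman. Minimax estimation of functionals of discrete distributions. \emph{IEEE Trans. Inform. Theory}, 2015.
\bibitem{KKGKR} M.~Kim, C.~Kern, S.~Goldwasser, F.~Kreuter and O.~Reingold. Universal adaptability: target-independent inference that competes with propensity scoring. \emph{PNAS}, 2022.
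\bibitem{LKSS} A.~Lundborg, I.~Kim, R.~Shah and R.~Samworth. The projected covariance measure for assumption-lean variable significance testing. \emph{Ann. Statist.}, 2024.
\bibitem{MZJW} C.~Ma, B.~Zhu, J.~Jiao and M.~Wainwright. Minimax off-policy evaluation for multi-armed bandits. arXiv:2101.07781, 2021.
\bibitem{MR} C.~McDiarmid and B.~Reed. Concentration for self-bounding functions and an inequality of Talagrand. \emph{Random Structures Algorithms}, 2006.
\bibitem{OSW} A.~Orlitsky, A.~T.~Suresh and Y.~Wu. Optimal prediction of the number of unseen species. \emph{PNAS}, 2016.
\bibitem{Sze} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.
\bibitem{TS} J.~Tan and V.~Syrgkanis. CausalSmith: a formally grounded, self-improving agentic framework for automated research in causal inference. arXiv:2607.22511, 2026.
\bibitem{Tsy} A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
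\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{VTS} V.~Vovk, A.~Takemura and G.~Shafer. Defensive forecasting. \emph{AISTATS}, 2005.
\bibitem{WS} Y.~Wang and R.~Shah. Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. arXiv:2011.08661, 2020.
\bibitem{WY1} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}, 2016.
\bibitem{WY2} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}, 2019.
\bibitem{ZBHK} Z.~Zeng, S.~Balakrishnan, Y.~Han and E.~Kennedy. Causal inference with high-dimensional discrete covariates. arXiv:2405.00118, 2024.
\end{thebibliography}

\appendix

\section{Related work}\label{app:related}

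\subsection{Estimation on large alphabets}

Polynomial approximation and moment matching are the standard route to logarithmic savings for functionals of discrete distributions \cite{JVHW,WY1,WY2}.
Hao and Orlitsky \cite{HO} study high-confidence estimators of this kind.
For covariate adjustment at fixed overlap, the lower bound is due to \cite{ZBHK} and the matching estimator is reported in \cite{TS}.
The new content of Theorem~\ref{thm:main} is the sharp joint dependence on $\alpha$ and $\delta$, in both directions.

Multiplying empirical means by count-dependent weights follows the Chebyshev estimator of Ma, Zhu, Jiao and Wainwright \cite{MZJW}. In their setting the target weights and a lower bound on all cell probabilities are known.
Laguerre polynomials were used to control bias in species estimation by Orlitsky, Suresh and Wu \cite{OSW}.
The change of measure in Lemma~\ref{lem:priors} and the normalization of random intensities follow Wu and Yang \cite{WY1,WY2}.

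\subsection{Markov blanket discovery}

The notion of an $\eps$-Markov blanket, and the plan of selecting one before adjusting, come from \cite{CSBS}, which also surveys local causal discovery.
That paper applies the tester of \cite{CDKS} to the entire set of covariates.
Our pairwise test learns a direction on one sample and correlates it with residuals on another, as does the projected covariance measure of \cite{LKSS}.

\subsection{Estimation with one unrestricted nuisance function}

For continuous covariates, it is known that one sparse parametric model can suffice.
Athey, Imbens and Wager \cite{AIW} treat sparse linear outcomes, and Wang and Shah \cite{WS} treat sparse logistic propensities; see also \cite{BCNZ}.
The idea of making an outcome surrogate accurate only in the directions of the propensity error appears in \cite{WS}.
In learning theory this property is called multiaccuracy \cite{HKRR}, and it was connected to propensity weighting in \cite{KKGKR}.
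Lemma~\ref{lem:surrogate} obtains a second-order form of it from the multiplicative update of \cite{CMS} and the defensive forecasting principle of \cite{VTS}.
Theorem~\ref{thm:blanket} differs from the parametric results in allowing arbitrary covariate laws and vanishing overlap. It also applies when there are fewer samples than parameters on the blanket.

\section{Deferred proof details}\label{app:proofs}

In all instances below, treatment and outcome are binary, and $Y=0$ whenever $X=0$.

\subsection{The lower bound for a given adjustment set}

\begin{lemma}[Two priors for one cell]\label{lem:priors}
Let $L\ge1$ be an integer, $0<\lambda_0\le1/(200L)$ and $\lambda_1=11L^2\lambda_0$.
There are two laws $\mathcal H_+,\mathcal H_-$ for a pair $(\lambda,\mu)\in[\lambda_0,\lambda_1]\times\{0,1\}$ such that:
\begin{enumerate}
\item[(i)] $\lambda$ has the same law under both, and $\EE\lambda\le2\lambda_0$;
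\item[(ii)] $\EE_+\mu-\EE_-\mu\ge1/8$;
\item[(iii)] if $N\sim\Pois(\lambda)$ given $(\lambda,\mu)$, then the two laws of $(N,\mu N)$ are within $e^{-L}/200$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a polynomial $P$ of degree at most $L$ is within $1/8$ of $\lambda_0/\lambda$ on $[\lambda_0,\lambda_1]$.
Then $P(\lambda_0)-P(2\lambda_0)\ge1/4$.
But $|P|\le9/8$ on an interval of length at least $10L^2\lambda_0$, so Markov's polynomial inequality gives $|P'|\le9/(40\lambda_0)$ there. This is a contradiction.

By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma_0$ on $[\lambda_0,\lambda_1]$ with $\int d|\sigma_0|=1$ that annihilates all polynomials of degree at most $L$ and satisfies $\int(\lambda_0/\lambda)\,d\sigma_0\ge1/8$.
Let $d\sigma=(\lambda_0/\lambda)\,d\sigma_0$, with positive and negative parts $\sigma_+$ and $\sigma_-$.
Then $\int d|\sigma|\le1$ and $\int\lambda\,d|\sigma|=\lambda_0$.
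Let $\mathcal H_\pm$ place the measure $\sigma_\pm$ on $\{\mu=1\}$, the measure $\sigma_\mp$ on $\{\mu=0\}$, and the remaining mass at $(\lambda_0,0)$.
Properties (i) and (ii) follow.

The outcome $(0,0)$ has the same probability under both laws.
For $j\ge1$, the probabilities of $(j,j)$ and of $(j,0)$ differ by $\pm\int e^{-\lambda}\lambda^j/j!\,d\sigma$.
Expand the exponential and discard the monomials annihilated by $\sigma_0$. This gives
\[
\TV\le\lambda_0\sum_{j\ge0}\frac1{j!}\Big|\int e^{-\lambda}\lambda^j\,d\sigma_0\Big|
\le\lambda_0\sum_{i+j>L}\frac{\lambda_1^{i+j}}{i!\,j!}
\le\lambda_0\sum_{r>L}\Big(\frac{2e\lambda_1}r\Big)^r
\le\lambda_0\sum_{r>L}0.3^r\le\frac{e^{-L}}{200}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose that an estimator achieves error $\eps$ with failure probability at most $\delta$.

\emph{The first term.}
Use one cell with $\pi=\alpha$ and $\mu=\frac12\pm\eta$, where $\eta=\frac1{20}\min\{1,\sqrt{t/(n\alpha)}\}$.
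The two laws of the data have $\mathrm{KL}\le9n\alpha\eta^2\le t/10$.
The errors of any test then sum to at least $\delta^{1/10}/2>2\delta$. Hence $\eps\ge\eta$.

\emph{The second term.}
Let $C_0$ be a large constant. We may assume $\alpha<1$, $n\alpha\ge C_0t$ and $d\ge C_0t$, since otherwise the second term is at most a constant times the first. Put
\[
L=\lceil\log(d/t)\rceil,\qquad
\lambda_0=\min\Big\{\frac1{200L},\frac{n\alpha}d\Big\},\qquad
\nu_0=\frac{1-\alpha}\alpha\,\lambda_0 .
\]
For $d-1$ cells $a$, draw $(\lambda_a,\mu_a)$ independently, either all from $\mathcal H_+$ or all from $\mathcal H_-$.
Cell $a$ produces $\Pois(\lambda_a)$ treated samples with outcome $\mu_a$, and $\Pois(\nu_0)$ untreated samples.
The last cell produces $\Pois(2n)$ treated samples with outcome $0$.
By Lemma~\ref{lem:priors}(iii), the errors of any test between the two priors sum to at least
\begin{equation}\label{eq:overlap}
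(1-e^{-L}/200)^d\ge e^{-t/100}>4\delta .
\end{equation}

Let $\Lambda=2n+(d-1)\nu_0+\sum_a\lambda_a$ be the total intensity. Dividing the intensities by $\Lambda$ gives a distribution $\PP$.
It has $\alpha_\bA\ge\lambda_0/(\lambda_0+\nu_0)=\alpha$, and
\[
T^0:=T_\bA-\PP(X=Y=1)=\frac{\nu_0}\Lambda\sum_a\mu_a .
\]
Listed in random order, the observations are i.i.d.\ from $\PP$. There are at least $n$ of them, except with probability $e^{-n/4}$.
Run the estimator on the first $n$ and subtract the empirical frequency of $X=Y=1$.
By Hoeffding's inequality, the result is within $\eps+\sqrt{t/n}$ of $T^0$, except with probability $\delta+2\delta^2+e^{-n/4}$.

The mean $\bar\Lambda=\EE\Lambda$ is the same under both priors and lies in $[2n,4n]$.
Each $\lambda_a$ is at most $11L^2n/d$. So by Hoeffding's inequality, except with probability $4e^{-cd/L^4}$,
\[
|\Lambda-\bar\Lambda|\le\frac{\bar\Lambda}{100},\qquad\Big|\frac1{d-1}\sum_a\mu_a-\EE_\pm\mu\Big|\le\frac1{100}.
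\]
Put $G=(d-1)\nu_0/\bar\Lambda$. On this event $|T^0-G\,\EE_\pm\mu|\le G/32$.
By Lemma~\ref{lem:priors}(ii), the two ranges of $T^0$ are at distance at least $G/16$.

If $\eps+\sqrt{t/n}<G/32$, thresholding gives a test whose two errors are each at most
\[
\delta+2\delta^2+e^{-n/4}+4e^{-cd/L^4}\le2\delta .
\]
The last inequality holds for large $C_0$, because $n\ge C_0t$ and $d/(tL^4)\to\infty$ as $d/t\to\infty$.
This contradicts \eqref{eq:overlap}.
The first part of the proof gives $\sqrt{t/n}\le20\eps$, and therefore
\[
\eps\gtrsim G\ge\frac{d\nu_0}{8n}\gtrsim(1-\alpha)\min\Big\{1,\frac{d_t}{n\alpha}\Big\}.\qedhere
\]
\end{proof}

The same rate holds for the average treatment effect under two-sided overlap $\alpha\le\pi\le1-\alpha$, for every $\alpha\le1/3$.
For the upper bound, apply Theorem~\ref{thm:main} to each arm.
For the lower bound, take the instances above with parameter $2\alpha$, and replace each treated sample with probability $1/2$ by an untreated one with outcome $0$.
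The new instance has $\alpha\le\pi\le1/2$, and its average treatment effect is the original $T_\bA$.

\subsection{The lower bound for an unknown blanket}

\begin{proof}[Proof of Theorem~\ref{thm:blanket}(b)]
Suppose that $n$ samples suffice.
Use the instances of Theorem~\ref{thm:main} on $k$ fixed covariates, and let the others be independent noise. This gives $n\gtrsim D_t/(\alpha\eps)+t/(\alpha\eps^2)$.
It remains to show that $n\alpha\eps\gtrsim s+\sqrt{Ds}$. We use the standard second-moment method for mixtures.

Assume $\eps\le1/200$, and put $\eta=\sqrt{50\eps}\le\frac12$ and $b=3\alpha/4$.
Let $z$ be uniform on $\{0,\dots,q-1\}^p$, and write $\EE_z$ for the average over $z$.
For a function $\sigma$ of $k$ coordinates with $|\sigma|\le1$, define $\PP_\sigma$ by
\[
\PP_\sigma(X=1,Y=1\mid z)=b(1+\eta\sigma(z)),\qquad\PP_\sigma(X=1,Y=0\mid z)=b .
\]
Then $\alpha\le\pi\le2\alpha$, and those $k$ coordinates form a blanket of both kinds. With $x=\eta\sigma(z)$,
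\[
\mu(z)=\frac{1+x}{2+x}=\frac12+\frac x4-\frac{x^2}{4(2+x)}\le\frac12+\frac x4-\frac{x^2}{10}.
\]
So $T_\bZ=\frac12$ under $\PP_0$, while $T_\bZ\le\frac12-\frac52\eps$ whenever
\begin{equation}\label{eq:good}
\EE_z\sigma\le0\quad\text{and}\quad\EE_z\sigma^2\ge\tfrac12 .
\end{equation}

Take any prior under which \eqref{eq:good} has probability at least $\frac12$.
The estimate falls below $\frac12-\eps$ with probability at least $0.45$ under the mixture, and at most $0.1$ under $\PP_0$.
The $\chi^2$ divergence of the mixture from $\PP_0^{\otimes n}$ is therefore at least $4\cdot0.35^2=0.49$.
For one sample, direct calculation gives
\[
\EE_{\PP_0}\Big[\frac{d\PP_\sigma}{d\PP_0}\frac{d\PP_{\sigma'}}{d\PP_0}\Big]=1+b'\eta^2\,\EE_z[\sigma\sigma'],\qquad b'=b+\frac{b^2}{1-2b}\le2\alpha .
\]
Put $u=nb'\eta^2\le100\,n\alpha\eps$. For independent draws $\sigma,\sigma'$ from the prior, we conclude that
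\begin{equation}\label{eq:second}
\EE\exp\big(u\,\EE_z[\sigma\sigma']\big)\ge1.49 .
\end{equation}

\emph{The term $s$.}
Choose a uniformly random set $\bS$ of $k$ coordinates, and let $\sigma(z)$ be the real part of $\zeta^{\sum_{i\in\bS}z_i}$, where $\zeta$ is a primitive $q$th root of unity.
These functions satisfy \eqref{eq:good} and are orthogonal for distinct sets.
So \eqref{eq:second} gives $e^{-s}(e^u-1)\ge0.49$. Then $e^u\ge1+0.49e^s\ge e^{0.49s}$, and $u\ge0.49s$.

\emph{The term $\sqrt{Ds}$.}
If $s\ge D$, this term is at most $s$.
If $p<k^3$, then $s\le3k\log k\lesssim D/\log^2(e+D)$, and the term is $O(D_t)$.
So assume $s<D$ and $p\ge k^3$. Suppose for a contradiction that $u^2\le cDs$ with $c=1/20$.

Choose $\bS$ uniformly, and let $\sigma$ be a uniformly random $\pm1$-valued function of $z_\bS$.
By symmetry, \eqref{eq:good} has probability at least $\frac12$.
Condition on the sets $\bS,\bS'$ of two independent draws, and put $j=|\bS\cap\bS'|$.
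Averaging over the coordinates outside the intersection gives
\[
\EE_z[\sigma\sigma']=\frac1D\sum_{i=1}^{q^j}\xi_i\xi_i' ,
\]
where the $\xi_i,\xi_i'$ are independent, and each is a sum of $q^{k-j}$ random signs divided by $q^{(k-j)/2}$.
They satisfy $\EE e^{x\xi}\le e^{x^2/2}$ for all $x$. Consequently, for $x^2\le\frac12$,
\[
\EE e^{x\xi\xi'}\le\EE e^{x^2\xi^2/2}\le(1-x^2)^{-1/2}\le e^{x^2},
\]
where the middle step writes $e^{x^2\xi^2/2}$ as a Gaussian average of exponentials.
Take $x=u/D$. Given $\bS$ and $\bS'$, the expectation in \eqref{eq:second} is at most $\exp(c\,s\,q^{j-k})$.
By convexity $q^{j-k}\le1/D+j/k$, and $s\le\min\{D,k\log p\}$. So this bound is at most $e^cp^{cj}$.

Any fixed $i$ coordinates lie in $\bS'$ with probability at most $(k/p)^i$.
Expanding $(1+(y-1))^j$ therefore gives $\EE y^j\le\exp(k^2(y-1)/p)$ for $y\ge1$.
As $k^2/p\le p^{-1/3}$, the left side of \eqref{eq:second} is at most
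\[
\exp\big(c+p^{-1/3}(p^c-1)\big)\le\exp\big(c+c\,p^{c-1/3}\log p\big)\le e^{3c}<1.49 .
\]
This contradiction shows that $u\gtrsim\sqrt{Ds}$ and completes the proof.
\end{proof}

\end{document}
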